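\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{On the K\"ahlerness of compact pluriclosed fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact complex surface is K\"ahler exactly when its first Betti number is even, and Ren and Tang recently extended this criterion to pluriclosed threefolds. In this paper we treat dimension four. A compact pluriclosed fourfold whose Albanese image is not a curve is K\"ahler if and only if $b_1=2h^{1,0}_A$. When the image is a curve, it is K\"ahler if and only if this equality holds for the fourfold and for its smooth Albanese fibers. The proof rests on a Hodge--Riemann type inequality for the Bott--Chern group $H^{2,1}_{BC}$.
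\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

A Hermitian metric on a complex manifold $M^n$ is called {\em pluriclosed} if its K\"ahler form satisfies $\ddb\omega=0$, or equivalently, if the torsion $3$-form of its Bismut connection is closed. In what follows $M^n$ is compact and connected, and we call it pluriclosed, balanced or K\"ahler when it admits a metric of that kind. Every compact surface is pluriclosed \cite{Ga}. It is K\"ahler if and only if $b_1$ is even, by the work of Kodaira, Miyaoka and Siu \cite{Siu}; direct proofs were found by Buchdahl \cite{Bu} and Lamari \cite{La}.

For $n\geq 3$, two conjectures have guided the question of when a pluriclosed manifold is K\"ahler. Fino and Vezzoni \cite{FV} predicted that this is so when $M^n$ is also balanced. Streets and Tian \cite{ST} asked whether it is so when $M^n$ is {\em Hermitian-symplectic}, namely, when some Hermitian metric is the $(1,1)$-part of a closed real $2$-form. Zhao and Zheng \cite[Theorem 1.2]{ZZ} confirmed both statements for threefolds with parallel Bismut torsion. Both are now known in every dimension: the first by Chen and Zheng \cite{CZ1} and by Conti and Marigliano \cite{CM}, the second by Chen and Zheng \cite{CZ2}.

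These theorems assume a second positive structure, while the criterion for surfaces is purely numerical. To state the numerical problem, denote by $\mathcal A^{p,q}$ the smooth $(p,q)$-forms and consider the Aeppli group
$$ H^{1,0}_A=\{\beta\in\mathcal A^{1,0} \mid \ddb\beta=0\}\,/\,\partial\mathcal A^{0,0}, \qquad h^{1,0}_A=\dim_{\C}H^{1,0}_A. $$
Every compact complex manifold satisfies $b_1\leq 2h^{1,0}_A$. The equality
\begin{equation}\label{star}
b_1=2h^{1,0}_A
\end{equation}
holds if and only if $b_1=2h^{0,1}$ and no non-zero holomorphic $2$-form is $\partial$-exact (Lemma \ref{oneforms}). It holds on K\"ahler manifolds, and on a surface it says that $b_1$ is even. Following work of Chiose and R\u asdeaconu \cite{CR}, Ren and Tang \cite{RT} proved that a pluriclosed threefold satisfying \eqref{star} is K\"ahler. Our main result deals with the next dimension.

\begin{theorem}\label{main}
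Let $M^4$ be a compact pluriclosed fourfold, and denote by $r$ the dimension of the image of its Albanese map.
\begin{enumerate}
\item If $r\neq 1$, then $M^4$ is K\"ahler if and only if it satisfies \eqref{star}.
\item If $r=1$, let $\pi:M^4\to C$ be the fibration with connected fibers induced by the Albanese map. Then $M^4$ is K\"ahler if and only if \eqref{star} holds for $M^4$ and for every smooth fiber of $\pi$.
\end{enumerate}
\end{theorem}

In other words, the failure of a pluriclosed fourfold to be K\"ahler is always detected by $1$-forms, either on the fourfold itself or on a fiber of its Albanese pencil. The case $r=0$ gives the following.

\begin{corollary}\label{cor}
A compact pluriclosed fourfold with $b_1\leq 1$, for instance a simply connected one, is K\"ahler if and only if $h^{0,1}=0$ and no non-zero holomorphic $2$-form is $\partial$-exact. A compact pluriclosed fourfold with $h^{0,1}=h^{2,0}=0$ is projective.
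\end{corollary}

The main tool is an inequality in degree three. Given a pluriclosed metric $\omega$ on $M^4$, define a Hermitian form on $\mathcal A^{2,1}$ by
$$ Q(\zeta,\zeta')=\ii\int_M\zeta\wedge\ov{\zeta'}\wedge\omega . $$
The product of $\omega$ with a closed form of pure type is $\ddb$-closed. So $Q$ descends to the Bott--Chern group $H^{2,1}_{BC}$, the quotient of the closed $(2,1)$-forms by $\ddb\mathcal A^{1,0}$.

\begin{theorem}\label{HR}
Let $(M^4,\omega)$ be a compact pluriclosed fourfold. Any subspace of $H^{2,1}_{BC}$ on which $Q$ is positive semi-definite has dimension at most $h^{1,0}_A$.
\end{theorem}

When $\omega$ is K\"ahler, this is part of the Hodge--Riemann relations, and the bound is attained by $\omega\wedge H^{1,0}$. In general the torsion class $[\partial\omega]$ lies in the radical of $Q$. Hence it must vanish as soon as we find $h^{1,0}_A$ semi-positive directions that are independent of it.

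\begin{remark}
The elliptic operator in the proof of Theorem \ref{HR} is adapted from the one that Ren and Tang use for $n=3$ \cite[\S 1.3, Step 2]{RT}. They bound its cokernel from below by the closed holomorphic $1$-forms. That step relies on $\ddb\omega^{n-2}=0$ and is not available for $n=4$. We enlarge the domain of the operator by closed $(2,1)$-forms instead, and then construct enough of them from the Albanese map. Our argument for $r=1$ follows Michelsohn's treatment of fibrations over curves \cite{Mi}. We use the theorems of \cite{CZ1,CM,CZ2} and the threefold theorem of \cite{RT} as stated above, and do not reprove them.
\end{remark}

The natural goal is to show that \eqref{star} alone characterizes K\"ahler manifolds among the pluriclosed ones in every dimension. We do not reach it. Our method stops at $n=4$, and we do not know whether the condition on the fibers in Theorem \ref{main}(2) can be dropped.

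In \S\ref{four} we prove Theorem \ref{HR} and deduce the cases $r=0$ and $r\geq3$ of Theorem \ref{main}. The case $r=2$ is the subject of \S\ref{surface}, and the case $r=1$ that of \S\ref{curve}. In \S\ref{higher} we point out the obstruction in higher dimensions.

\section{Pluriclosed fourfolds}\label{four}

Denote by $V$ the space of closed holomorphic $1$-forms on $M$, and write $p=\dim V=h^{1,0}_{BC}$.

\begin{lemma}\label{oneforms}
On a compact complex manifold, $V$ injects into $H^{1,0}_A$ and $b_1\leq 2h_A^{1,0}$. The following are equivalent:
\begin{enumerate}
\item $b_1=2h^{1,0}_A$;
\item $h^{1,0}_A=p$;
\item $b_1=2h^{0,1}$, and no non-zero holomorphic $2$-form is $\partial$-exact.
\end{enumerate}
If they hold, then $H^1(M,\C)=V\oplus\ov V$.
\end{lemma}

\begin{proof}
If $\partial u$ is closed, then $u$ is pluriharmonic, hence constant. So $V$ injects into $H^{1,0}_A$, $\ov V$ injects into $H^{0,1}$, and $V\oplus\ov V$ injects into $H^1(M,\C)$. Together with the exact sequence $0\to V\to H^1(M,\C)\to H^1(M,\mathcal O)$, this gives
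$$ p\leq h^{0,1},\qquad 2p\leq b_1\leq p+h^{0,1}. $$
The map $\beta\mapsto\partial\beta$ sends $H^{1,0}_A$ onto the space $\mathcal E$ of $\partial$-exact holomorphic $2$-forms, and its kernel is the conjugate of $H^{0,1}$. Thus $h^{1,0}_A=h^{0,1}+\dim\mathcal E$, and all the statements follow.
\end{proof}

From now on $(M^4,\omega)$ is a compact pluriclosed fourfold. For a complex valued function $f$, set
$$ Df=f\,\partial\omega+\tfrac12\,\partial f\wedge\omega\ \in\ \mathcal A^{2,1}. $$
Norms are $L^2$ norms with respect to $\omega$.

\begin{lemma}\label{identity}
For any function $f$ and any closed $(2,1)$-form $\zeta$, we have
\begin{equation}\label{eq:id}
Q(Df,\zeta)=0,\qquad Q(Df,Df)=\|\db f\|^2+\tfrac12\|\partial f\|^2 .
\end{equation}
In particular, $[\partial\omega]=[D1]$ lies in the radical of $Q$ on $H^{2,1}_{BC}$.
\end{lemma}

\begin{proof}
Since $Df\wedge\omega=\frac12\partial(f\omega^2)$, the first equality is Stokes' theorem. For the second, write $\Omega=\omega^3$. The pluriclosed condition gives $\ddb\Omega=6\,\omega\wedge\partial\omega\wedge\db\omega$, so
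$$ Df\wedge\ov{Df}\wedge\omega=\tfrac16\Big(|f|^2\,\ddb\Omega+f\,\partial\Omega\wedge\db\,\ov f+\ov f\,\partial f\wedge\db\Omega\Big)+\tfrac14\,\partial f\wedge\db\,\ov f\wedge\Omega . $$
Integration by parts yields
\begin{align*}
\int_M|f|^2\,\ddb\Omega&=\int_M\big(\ov f\,\ddb f+f\,\ddb\,\ov f+\partial f\wedge\db\,\ov f+\partial\ov f\wedge\db f\big)\wedge\Omega,\\
\int_M f\,\partial\Omega\wedge\db\,\ov f&=-\int_M\big(f\,\ddb\,\ov f+\partial f\wedge\db\,\ov f\big)\wedge\Omega,\\
\int_M\ov f\,\partial f\wedge\db\Omega&=-\int_M\big(\ov f\,\ddb f+\partial f\wedge\db\,\ov f\big)\wedge\Omega .
\end{align*}
Adding up, we get
$$ Q(Df,Df)=\ii\int_M\Big(\tfrac16\,\partial\ov f\wedge\db f+\tfrac1{12}\,\partial f\wedge\db\,\ov f\Big)\wedge\Omega . $$
This is the second equality, since $\ii\xi\wedge\ov\xi\wedge\Omega=6|\xi|^2dV$ for a $(1,0)$-form $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HR}]
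Let $\mathcal Z$ be a space of closed $(2,1)$-forms that maps isomorphically onto the given subspace. It is finite dimensional. For $(a,\zeta,\beta)\in\C\oplus\mathcal Z\oplus\mathcal A^{1,0}$, put
$$ f=a-\tfrac{2\sqrt{-1}}{3}\,\partial^*\beta,\qquad W=Df+\zeta+\db\partial\beta,\qquad P(a,\zeta,\beta)=\Lambda W\in\mathcal A^{1,0}, $$
where $\Lambda$ is the contraction with $\omega$. On $1$-forms we have $\Lambda(\xi\wedge\omega)=3\xi$, and $[\Lambda,\db]=-\ii\partial^*$ up to a term of order zero. Hence
$$ P(0,0,\beta)=-\ii(\partial\partial^*+\partial^*\partial)\beta+\mbox{lower order terms}, $$
which is elliptic of index zero. Therefore $P$ has index $1+\dim\mathcal Z$, and
\begin{equation}\label{eq:lower}
\dim\ker P\geq 1+\dim\mathcal Z .
\end{equation}

Suppose that $(a,\zeta,\beta)\in\ker P$. Then $W$ is a primitive $(2,1)$-form, so $Q(W,W)=-\|W\|^2$ by the pointwise Hodge--Riemann relations. The form $\zeta+\db\partial\beta$ is closed and has the same Bott--Chern class as $\zeta$. By \eqref{eq:id},
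$$ -\|W\|^2=\|\db f\|^2+\tfrac12\|\partial f\|^2+Q(\zeta,\zeta)\ \geq\ 0 . $$
So $W=0$ and $f$ is constant. As $\partial^*\beta$ has mean value zero, we conclude that
$$ \partial^*\beta=0,\qquad a\,\partial\omega+\zeta=\ddb\beta . $$
If moreover $a=0$, then $[\zeta]=0$, hence $\zeta=0$. Thus the hyperplane $\{a=0\}$ meets $\ker P$ in a space of $\ddb$-closed forms $\beta$ orthogonal to $\partial\mathcal A^{0,0}$. That space injects into $H^{1,0}_A$. Hence $\dim\ker P\leq1+h^{1,0}_A$, and the theorem follows from \eqref{eq:lower}.
\end{proof}

We now begin the proof of Theorem \ref{main}. A K\"ahler manifold and its complex submanifolds satisfy \eqref{star}, so only sufficiency is at issue. Assume for the rest of the proof that $M^4$ satisfies \eqref{star}, that is, $h^{1,0}_A=p$.

If $\partial\omega=\ddb\beta$ for some $\beta\in\mathcal A^{1,0}$, then $\omega+\partial\beta+\ov{\partial\beta}$ is closed. So $M^4$ is Hermitian-symplectic, hence K\"ahler by \cite{CZ2}. Part (1) of Theorem \ref{main} is therefore reduced to showing that $[\partial\omega]=0$ in $H^{2,1}_{BC}$.

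By Lemma \ref{oneforms}, the Albanese torus is $A=V^*/H_1(M,\mathbb Z)$, and $V$ consists of the pull-backs of the holomorphic $1$-forms on $A$ under the Albanese map $\alpha:M\to A$. Fix a basis $\chi_1,\dots,\chi_p$ of $V$, and let
$$ \eta=\ii\sum_{j=1}^p\chi_j\wedge\ov{\chi_j}. $$
This form is closed and semi-positive, and it has rank $r$ on a dense open set.

\begin{proposition}\label{easy}
If $r=0$ or $r\geq3$, then $[\partial\omega]=0$.
\end{proposition}

\begin{proof}
If $r\geq3$, then for every non-zero $\psi\in V$,
$$ Q(\eta\wedge\psi,\eta\wedge\psi)=\int_M\ii\psi\wedge\ov\psi\wedge\eta^2\wedge\omega>0 . $$
If $r=0$, then $V=0$. In either case $[\eta\wedge V]$ is a positive definite subspace of dimension $p$. Adding a non-zero class in the radical would give a semi-positive subspace of dimension $p+1$, contrary to Theorem \ref{HR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
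If $b_1\leq1$, then $V=0$ and $r=0$. The stated conditions say that $h^{1,0}_A=0$, which is equivalent to \eqref{star} when $V=0$. If $h^{0,1}=h^{2,0}=0$, then $h^{1,0}_A=0$ and $V=0$, so $M^4$ is K\"ahler. It is then projective by Kodaira's embedding theorem.
\end{proof}

\section{The surface case}\label{surface}

In this section $r=2$. Now $Q$ vanishes on $[\eta\wedge V]$, so we must also consider the forms $\psi$ for which $[\eta\wedge\psi]=0$. We will show that each lost direction is replaced by a positive one. Arguing by contradiction, we assume throughout that $[\partial\omega]\neq0$.

Let $Z=\alpha(M)$. Let $Z^\circ$ be the Zariski open set of smooth points of $Z$ that are regular values of $\alpha$, and put $M^\circ=\alpha^{-1}(Z^\circ)$. Take the Stein factorization of $\alpha$ and resolve the singularities of its base. We obtain a smooth compact surface $B\to Z$, a Zariski open set $B^\circ\subset B$, and a proper submersion
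$$ \pi:M^\circ\to B^\circ $$
whose fibers $S$ are connected surfaces. The map $\pi$ extends holomorphically to $\pi':M'\to B$ on a modification $M'$ of $M$.

The form $\eta$ and the elements of $V$ are pull-backs of smooth forms on $B$, which we denote by the same letters. So a product of these forms and their conjugates vanishes when its bidegree $(k,l)$ has $k>2$ or $l>2$. Also,
\begin{equation}\label{eq:pos}
\int_B\ii\eta\wedge\psi\wedge\ov\psi>0\qquad\mbox{for }\ 0\neq\psi\in V .
\end{equation}

\begin{lemma}\label{a0}
The subspace $[\eta\wedge V]$ does not contain $[\partial\omega]$.
\end{lemma}

\begin{proof}
Suppose that $\eta\wedge\psi=\partial\omega+\ddb\beta$. Then $\psi\neq0$. Write $\sigma=\partial\beta$ and $F=\omega-\sigma-\ov\sigma$, so that $dF=\eta\wedge(\psi+\ov\psi)$. By Stokes' theorem,
$$ 0=\frac{\sqrt{-1}}3\int_Md(F^3\wedge\ov\psi)=\int_M(\omega^2+2\,\sigma\wedge\ov\sigma)\wedge\ii\eta\wedge\psi\wedge\ov\psi . $$
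The last integral is positive, a contradiction.
\end{proof}

Let $K=\{\psi\in V\mid[\eta\wedge\psi]=0\}$. For $\psi\in K$, choose $\beta_\psi\in\mathcal A^{1,0}$, linearly in $\psi$, such that $\ddb\beta_\psi=\eta\wedge\psi$. Put $c_\psi=\db\beta_\psi$ and $\sigma_\psi=\partial\beta_\psi$. Dropping the subscript, we have
\begin{equation}\label{eq:cs}
dc=\partial c=\eta\wedge\psi,\qquad d\sigma=\db\sigma=-\eta\wedge\psi .
\end{equation}
We will repeatedly use the following identity, valid for any $(1,0)$-form $\beta$ with $c=\db\beta$ and $\sigma=\partial\beta$:
\begin{equation}\label{eq:bb}
\ddb(\beta\wedge\ov\beta)=c\wedge\ov c-\sigma\wedge\ov\sigma+\ddb\beta\wedge\ov\beta+\beta\wedge\ddb\,\ov\beta .
\end{equation}

\begin{lemma}\label{deg0}
For every $\psi\in K$ and every fiber $S$ of $\pi$, we have $\int_Sc_\psi\wedge\omega=0$.
\end{lemma}

\begin{proof}
We may assume $\psi\neq0$. Pull $c\wedge\omega$ back to $M'$ and consider the distribution $v=\pi'_*(c\wedge\omega)$ on $B$. Over $B^\circ$ it is the fiber integral in question. By \eqref{eq:cs}, $\ddb(c\wedge\omega)=\eta\wedge\psi\wedge\db\omega$, so
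$$ \ddb v=\eta\wedge\psi\wedge\pi'_*(\db\omega)=0, $$
because $\pi'_*$ lowers bidegrees by $(2,2)$ and $\db\omega$ has bidegree $(1,2)$. Hence $v$ is a constant.

By \eqref{eq:cs} again, $\ov\psi\wedge\ov c$ is closed, so $\ov\psi\wedge\ov c\wedge\omega$ is $\ddb$-closed. Therefore
$$ 0=\int_M\ddb\beta\wedge\ov\psi\wedge\ov c\wedge\omega=\ov v\int_B\eta\wedge\psi\wedge\ov\psi , $$
and $v=0$ by \eqref{eq:pos}.
\end{proof}

The next lemma is a form of the Hodge index theorem on pluriclosed threefolds; compare \cite[Lemma 3.1]{RT}.

\begin{lemma}\label{three}
Let $Y\subset M$ be a compact connected smooth hypersurface such that $\alpha(Y)$ is a curve meeting $Z^\circ$. Then $\sigma_\psi$ pulls back to zero on $Y$ for every $\psi\in K$.
\end{lemma}

\begin{proof}
On $Y$ we have $\eta\neq0$, $\eta^2=0$ and $\ddb\beta=\eta\wedge\psi=0$. So $c$ is closed on $Y$. Integrating along the fibers and using Lemma \ref{deg0}, we get $\int_Yc\wedge\eta\wedge\omega=0$.

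Let $x$ be the real or the imaginary part of $c|_Y$. By Gauduchon's theorem \cite{Ga}, the range of $u\mapsto\ii\ddb u\wedge\omega^2$ is the annihilator of a positive function. Since $\eta$ is semi-positive and non-zero, there are a real number $t$ and a real function $u$ such that $x'=x-t\eta+\ii\ddb u$ is primitive on $Y$. As $\omega$ is pluriclosed,
$$ \int_Yx^2\wedge\omega=\int_Y(x')^2\wedge\omega\leq0 . $$
Then \eqref{eq:bb} gives $\int_Y\sigma\wedge\ov\sigma\wedge\omega=\int_Yc\wedge\ov c\wedge\omega\leq0$. Hence $\sigma=0$ on $Y$.
\end{proof}

\begin{lemma}\label{psi0}
There is a non-zero $\psi_0\in V$ such that $\sigma_\psi\wedge\psi_0=0$ for all $\psi\in K$.
\end{lemma}

\begin{proof}
By Ueno's theorem \cite[Theorem 10.9]{Ue}, $Z$ is invariant under translations by a subtorus $A_1$ of $A$ such that $Z/A_1$ is projective. If $\dim A_1=2$, then $Z=A$. A $2$-torus that contains a curve is either projective or maps onto an elliptic curve. So at least one of the following three cases occurs.

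\smallskip
\noindent{\bf Case 1:} $Z$ is projective.

For a general hyperplane $H$, the divisor $\alpha^{-1}(H)$ is smooth by Bertini's theorem, and its components satisfy the hypothesis of Lemma \ref{three}. By continuity, at any point of $M^\circ$ the form $\sigma$ vanishes on every hyperplane containing $\ker d\alpha$. So $\sigma\wedge\psi_0=0$ for every $\psi_0\in V$.

\smallskip
\noindent{\bf Case 2:} a homomorphism of tori $q:A\to A'$ maps $Z$ onto a curve.

Let $\psi_0$ be the pull-back of a holomorphic $1$-form on $A'$ that does not vanish identically on $q(Z)$. Lemma \ref{three} applies to the components of a general fiber of $q\circ\alpha$. These are leaves of $\psi_0=0$, so $\sigma\wedge\psi_0=0$.

\smallskip
\noindent{\bf Case 3:} $Z=A$ contains no curve.

Then $A\setminus Z^\circ$ is a finite set. Near each of its points we can write $\eta=\ii\ddb|z|^2$. Replace $|z|^2$ by $\rho(|z|^2)$, where $\rho$ is convex, non-decreasing, constant near $0$, and equal to the identity on $[\varepsilon,\infty)$. This produces a closed semi-positive form $\nu$, compactly supported in $Z^\circ$, which equals $\eta$ outside arbitrarily small balls. We write $\nu$ also for $\alpha^*\nu$.

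On each fiber $S$ the metric $\omega$ is Gauduchon. By Lemma \ref{deg0}, the equation $(c+\ddb u)\wedge\omega=0$ can be solved on $S$. Normalizing $u$ to have mean value zero on each fiber, we obtain a smooth function on $M^\circ$. Put $\beta'=\beta-\partial u$ and $c'=\db\beta'=c+\ddb u$. Note that $\partial\beta'=\sigma$ and $\ddb\beta'=\eta\wedge\psi$. Since $c'$ is primitive on $S$, identity \eqref{eq:bb} for $\beta'$ gives
$$ -\|c'\|^2_{L^2(S)}=\int_Sc'\wedge\ov{c'}=\int_S\sigma\wedge\ov\sigma\ \geq\ 0 . $$
So $c'$ pulls back to zero on every fiber.

The form $\nu\wedge\omega$ is $\ddb$-closed and compactly supported in $M^\circ$, and $\ddb\beta'\wedge\nu=0$ by bidegree. Hence \eqref{eq:bb} yields
\begin{equation}\label{eq:nu}
\int_M\sigma\wedge\ov\sigma\wedge\nu\wedge\omega=\int_Mc'\wedge\ov{c'}\wedge\nu\wedge\omega .
\end{equation}
We claim that the integrand on the right is non-positive. At a point, $\nu$ is a sum of terms $\ii\gamma\wedge\ov\gamma$, where $\gamma\neq0$ annihilates the fiber. Choose a unitary basis $e_1,e_2,e_3$ of $\ker\gamma$ with $e_1,e_2$ tangent to the fiber. Let $x$ be the real or the imaginary part of $c'$. Then $x_{i\ov j}=0$ for $i,j\leq2$. So on $\ker\gamma$ the form $x^2\wedge\omega$ is a positive multiple of
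$$ -\big(|x_{1\ov3}|^2+|x_{2\ov3}|^2\big)\,\omega^3, $$
which proves the claim.

The integrand on the left of \eqref{eq:nu} is non-negative, so it vanishes. Where $\nu=\eta$, this means that $\sigma\wedge\psi_0=0$ for every $\psi_0\in V$. Shrinking the balls, we get the same on all of $M$.
\end{proof}

Since $r=2$, we can fix $\psi_1\in V$ with $\psi_0\wedge\psi_1\not\equiv0$.

\begin{lemma}\label{inj}
If $\psi\in K$ and $\sigma_\psi\wedge\psi_1=0$, then $\psi=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{psi0}, $\sigma$ is a multiple of $\psi_0\wedge\psi_1$ on a dense open set. So in local coordinates on $B^\circ$ we have $\sigma=g\,\pi^*(dt_1\wedge dt_2)$ for a smooth function $g$. By \eqref{eq:cs}, $g$ is holomorphic along the compact connected fibers, hence constant on them. Thus $\sigma=\pi^*\sigma_0$ for a $(2,0)$-form $\sigma_0$ on $B^\circ$ with $\db\sigma_0=-\eta\wedge\psi$.

By Lelong's inequality, the volumes $\int_S\omega^2$ are bounded below by some $m>0$. So
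$$ m\int_{B^\circ}\sigma_0\wedge\ov{\sigma_0}\ \leq\ \int_M\sigma\wedge\ov\sigma\wedge\omega^2<\infty . $$
A $\db$-equation with an $L^2$ solution and a smooth right hand side extends across a proper analytic subset \cite[Chapter VIII, Lemma 7.3]{De}. Therefore $\db\sigma_0=-\eta\wedge\psi$ on $B$ in the sense of currents, and $\int_B\eta\wedge\psi\wedge\ov\psi=0$. By \eqref{eq:pos}, $\psi=0$.
\end{proof}

\begin{proposition}\label{r2}
If $r=2$, then $[\partial\omega]=0$.
\end{proposition}

\begin{proof}
Keep the assumption $[\partial\omega]\neq0$, and let $k=\dim K$. By Lemma \ref{a0}, the subspace
$$ \mathcal N=\C[\partial\omega]+[\eta\wedge V] $$
has dimension $1+p-k$. The form $Q$ vanishes identically on $\mathcal N$, by Lemma \ref{identity} and by bidegree.

For $\psi\in K$, the $(2,1)$-form $c_\psi\wedge\psi_1$ is closed, since $\eta\wedge\psi\wedge\psi_1=0$. Multiply \eqref{eq:bb} by the $\ddb$-closed form $\ii\psi_1\wedge\ov{\psi_1}\wedge\omega$ and integrate. The last two terms of \eqref{eq:bb} drop out by bidegree, and we obtain
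$$ Q(c_\psi\wedge\psi_1,c_\psi\wedge\psi_1)=\int_M\sigma_\psi\wedge\ov{\sigma_\psi}\wedge\ii\psi_1\wedge\ov{\psi_1}\wedge\omega . $$
By Lemma \ref{inj}, this is positive for $\psi\neq0$. So the classes $[c_\psi\wedge\psi_1]$ form a positive definite subspace $\mathcal P$ of dimension $k$.

Finally, for any $\psi'\in V$, integration along the fibers and Lemma \ref{deg0} give
$$ Q(c_\psi\wedge\psi_1,\eta\wedge\psi')=\int_Mc_\psi\wedge\omega\wedge\ii\eta\wedge\psi_1\wedge\ov{\psi'}=0 . $$
Hence $\mathcal P$ is orthogonal to $\mathcal N$, and $\mathcal N\oplus\mathcal P$ is semi-positive of dimension $p+1=h^{1,0}_A+1$. This contradicts Theorem \ref{HR}.
\end{proof}

Propositions \ref{easy} and \ref{r2} together prove part (1) of Theorem \ref{main}.

\section{The curve case}\label{curve}

Let $r=1$, and suppose that $M^4$ and all smooth fibers of $\pi:M\to C$ satisfy \eqref{star}. These fibers are pluriclosed threefolds. They are K\"ahler by Lemma \ref{oneforms} and \cite[Theorem 7.1]{RT}. By the theorem of \cite{CZ1,CM}, part (2) of Theorem \ref{main} follows from the next statement.

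\begin{proposition}
Under these assumptions, $M^4$ is balanced.
\end{proposition}

\begin{proof}
By Michelsohn's criterion \cite{Mi}, it suffices to show that a positive $(1,1)$-current of the form $T=\db R+\partial\ov R$, with $R$ of bidegree $(1,0)$, is zero. Note that $\ddb T=0$, and that $T$ vanishes on closed $(3,3)$-forms.

Let $\Delta$ be a small disc of regular values of $\pi$. By \cite{KS}, there is a real $(1,1)$-form $\kappa$ on $\pi^{-1}(\Delta)$ that restricts to a K\"ahler form on each fiber. If $\nu\geq0$ is a $(1,1)$-form with compact support in $\Delta$, then $\pi^*\nu\wedge\kappa^2$ is closed, so $T$ vanishes on it. By positivity, $T\wedge\pi^*\nu=0$. Hence over $\Delta$ the current $T$ is a measure times $\pi^*(\ii dt\wedge d\ov t)$. In particular, its value on a test form depends only on the restrictions of that form to the fibers.

Let $\xi$ be a $5$-form with compact support in $\pi^{-1}(\Delta)$. On each fiber, solve $d\xi=\ddb u\wedge\kappa^2$ with $u$ of mean value zero. The function $u$ is smooth and compactly supported in $\pi^{-1}(\Delta)$. The forms $d\xi$ and $\ddb(u\kappa^2)$ agree on the fibers, so
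$$ T(d\xi)=T\big(\ddb(u\kappa^2)\big)=0 . $$
Thus $T$ is closed away from the singular fibers.

By the Skoda--El Mir theorem \cite[Chapter III]{De}, the trivial extension $T_1$ of this closed current is closed on $M$. The remainder $T-T_1$ is positive, $\ddb$-closed, and supported on a compact divisor. Such a current is a linear combination of the components of the divisor with constant coefficients \cite{AB}. Hence $T$ is closed, which means $\ddb R=0$.

Aeppli cohomology can be computed with currents, and $H^{1,0}_A=V$. So $R=\psi+\partial w$ for some $\psi\in V$ and some distribution $w$. Then $T=\ddb(\ov w-w)$ is a positive $\ddb$-exact $(1,1)$-current on a compact manifold, hence $T=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The condition on the fibers is not needed if $M^4$ has a closed real $(1,1)$-form $\xi$ with $\int_Y\xi^2\wedge\omega>0$ on one smooth fiber $Y$. Indeed, $\pi_*(\xi^2\wedge\omega)$ is harmonic on $C$, hence a positive constant. So $Q$ is positive definite on $\xi\wedge V$, and the proof of Proposition \ref{easy} applies.
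\end{remark}

\section{Generalization to higher dimensions}\label{higher}

In dimension $n$, the Hodge--Riemann form on $(2,1)$-forms is obtained by integrating against $\omega^{n-3}$. For $\sigma=\partial\beta$ one has $\ddb(\sigma\wedge\ov\sigma)=-\db\sigma\wedge\partial\ov\sigma$. So for a pluriclosed metric and $n\geq5$,
$$ \ii\int_M\db\sigma\wedge\partial\ov\sigma\wedge\omega^{n-3}=-(n-3)(n-4)\int_M\sigma\wedge\ov\sigma\wedge\ii\partial\omega\wedge\db\omega\wedge\omega^{n-5}. $$
The left hand side vanishes for $n=3$ and $n=4$, and this is what allows $Q$ to descend to cohomology. For $n\geq5$ the integrand on the right has no fixed sign, and our proof of Theorem \ref{HR} breaks down. We leave two problems open.

\begin{question}
\begin{enumerate}
\item Can a compact pluriclosed fourfold satisfying \eqref{star} fiber over a curve of positive genus with a non-K\"ahler smooth fiber?
\item For $n\geq5$, is every simply connected compact pluriclosed manifold with $H^{1,0}_A=0$ K\"ahler?
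\end{enumerate}
\end{question}

\end{document}
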